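\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\Sp}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\B}{\mathsf B}
\newcommand{\h}{\mathsf h}
\newcommand{\dd}{\operatorname{d}\!}

\begin{document}

\title[Diagonal measure rigidity in positive characteristic]{A short proof of measure rigidity for the diagonal group in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

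\begin{abstract}
We give a new proof of the theorem of Einsiedler, Lindenstrauss and Mohammadi which classifies the positive entropy measures for the diagonal group on inner type quotients of $\SL_d$ in positive characteristic. Beyond the standard theory of leafwise measures, it uses only elementary ergodic theory and matrix computations.
\end{abstract}

\maketitle

\section{Introduction}

Consider the quotient $X=G/\Gamma$ of a second countable locally compact group by a lattice. A probability measure $\nu$ on $X$ is \emph{homogeneous} if it is invariant under a closed subgroup $\Sigma<G$ and is carried by one closed $\Sigma$-orbit. Following \cite{ELM}, we call a measure $\mu$ \emph{almost homogeneous}, with respect to a closed abelian subgroup $A$, if
\begin{equation}\label{eq:ah}
\mu=\int_{A/A\cap\Sigma}a_*\nu\dd a
\end{equation}
for such a pair $(\nu,\Sigma)$ with $A/A\cap\Sigma$ compact. Here $\dd a$ is normalized Haar measure.

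Fix a global function field $K$ of characteristic $p$ and a place $v$ of $K$. We write $k=K_v=\mathbb F_q((\theta^{-1}))$ for the completion, $\oo$ for its valuation ring, and $\OO$ for the ring of elements of $K$ that are integral away from $v$.

\subsection{The classification of positive entropy measures}
From now on $d\ge3$, $G=\SL(d,k)$, and $A$ is the group of all diagonal matrices in $G$. The lattice $\Gamma$ is of inner type (see \S\ref{sec:inner}); an example is $\SL(d,\OO)$.

\begin{thm}[{\cite[Theorem 1.1]{ELM}}]\label{thm:main}
Every $A$-invariant ergodic probability measure $\mu$ on $X$ with $\h_\mu(a)>0$ for some $a\in A$ is almost homogeneous.
\end{thm}

No restriction is placed on $p$. The proof also identifies $\Sigma$. Up to conjugation by a diagonal matrix in $\GL(d,k)$, it is the block diagonal group
\begin{equation}\label{eq:sigma}
\Sigma=G\cap\prod_J k^\times\GL(J,k_J),
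\end{equation}
where $J$ runs over a partition of $\{1,\dots,d\}$ into sets with at least two elements, and each $k_J$ is an infinite closed subfield of $k$.

The corresponding theorem over $\mathbb R$ is due to Einsiedler, Katok and Lindenstrauss \cite{EKL}. The paper \cite{ELM} also contains a separate theorem on joinings, which is not treated here.

\subsection{Main differences from the earlier proof}
The proof in \cite{ELM}, the only one known to us, rests on three substantial results. The general low entropy theorem of \cite{EL-low} shows that the leafwise measures have some invariance. Pink's theory of compact subgroups \cite{Pink} turns this into invariance under $\SL_2$ of a subfield. The measure classification of Mohammadi and Salehi Golsefidy \cite{MS} then describes the ergodic components for that group, and an analysis of algebraic groups over imperfect fields assembles them.

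We use none of these three results, and no theory of algebraic groups. From \cite{ELM} we keep the idea of studying the stabilizer of a conditional measure. We also assume the same background on leafwise measures, which is listed in \S\ref{sec:leaf}. The simplification comes from three steps.

\begin{enumerate}
\item \emph{The subfield is found by hand} (Proposition~\ref{prop:sl2}). A closed subgroup of $\SL(2,k)$ that contains a hyperbolic element factors near the identity, by the first step of Willis' tidying procedure \cite{Willis}. One matrix identity, a form of Hua's identity, then produces the field. The statement is of a kind familiar from \cite{Pink}; what matters here is its short proof.

\item \emph{Blocks of size one are excluded at the start} (Proposition~\ref{prop:single}). Such a block would give a very small nonzero element $\gamma_1\gamma_2-\gamma_2\gamma_1$ of a discrete ring. The idea of playing zero entropy against unipotent recurrence and arithmetic is taken from the work of Einsiedler and Lindenstrauss on forms of $\SL_2^n$ \cite{EL-rec}, which builds on \cite{Bosh,BL}.

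\item \emph{Homogeneity follows from one shearing argument} (Proposition~\ref{prop:orbit}). We follow Einsiedler's account \cite{E} of Ratner's argument \cite{Ratner} for semisimple groups. That argument needs complete reducibility and the exponential map, and both are missing here. However, the \emph{associative} algebra $\bigoplus_J\Mat(J,k_J)$ has an evident bimodule complement $\cV$ in $\Mat(d,k)$, even when $k/k_J$ is inseparable, and $1+\cV$ serves as an invariant transversal.
\end{enumerate}

The high entropy argument in \S\ref{sec:classes} is that of \cite{EK1,EKL,ELM}. Section~\ref{sec:low} is the low entropy method of \cite{L,EKL}. Over $k$ the case we need is short, so we prove it in full.

\section{Notation}

\subsection{}
We normalize $|\theta|=q$ and put $\B_m=\{r\in k:|r|\le q^m\}$. Matrices and vectors carry the maximum norm $\|\cdot\|$. The matrix units are $e_{ij}$. For $i\ne j$ we put $u_{ij}(r)=1+re_{ij}$, and we identify the root subgroup $U_{ij}=u_{ij}(k)$ with $k$. We abbreviate $u=u_{12}$. The horospherical subgroups expanded and contracted by $a\in A$ are $W^+(a)$ and $W^-(a)$. Finally,
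\[
W=W^+\bigl(\diag(\theta,\theta^{-1},1,\dots,1)\bigr).
\]
This group consists of the matrices $1+w$ with $w$ supported on the positions $(1,2)$, $(1,j)$ and $(j,2)$, where $j>2$.

\subsection{Lattices of inner type}\label{sec:inner}
Take a central simple $K$-algebra $B$, an identification $B\otimes_Kk=\Mat(d,k)$, and an $\OO$-order $\RR\subset B$. The lattices of \emph{inner type} are the subgroups of $G$ commensurable with some $\RR\cap G$. We use two properties of $\RR$: it is a discrete subring of $\Mat(d,k)$, and the characteristic polynomials of its elements have coefficients in $\OO$.

It suffices to prove Theorem~\ref{thm:main} when $\Gamma\subset\RR$. Indeed, lift $\mu$ to the finite cover $G/(\Gamma\cap\RR)$, uniformly on the fibres. Almost every $A$-ergodic component of the lift projects onto $\mu$, and so has positive entropy. A representation \eqref{eq:ah} of such a component projects to one of $\mu$. We therefore assume $\Gamma\subset\RR$, and we fix $\mu$ as in the theorem.

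\section{Preliminary results}

\subsection{Closed subgroups of $\SL(2,k)$}
In this subsection $u^+=u_{12}$ and $u^-=u_{21}$ take values in $\SL(2,k)$.

\begin{prop}\label{prop:sl2}
Let $H<\SL(2,k)$ be closed, and suppose that both groups $I^\pm=\{r:u^\pm(r)\in H\}$ are unbounded and nondiscrete. Then $I^+=cF$ and $I^-=c^{-1}F$ for some infinite closed subfield $F\subset k$ and some $c\in k^\times$.
\end{prop}

\begin{proof}
Choose $s\in I^+$ and $t\in I^-$ with $|st|>1$. The element $u^+(s)u^-(t)$ has trace $2+st$, so it has eigenvalues $\lambda^{\pm1}\in k$ with $|\lambda|>1$. Hence some conjugate $H'=yHy^{-1}$, with $y\in\GL(2,k)$, contains $h=\diag(\lambda,\lambda^{-1})$. Put $L^\pm=\{r:u^\pm(r)\in H'\}$.

\emph{Step 1: factorization near the identity.} For $0\le m,n\le\infty$ with $m+n\ge1$, consider the compact group
\[
V(m,n)=\{g\in H':|g_{11}-1|,|g_{22}-1|<1,\ |g_{12}|\le|\lambda|^{-2m},\ |g_{21}|\le|\lambda|^{-2n}\}.
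\]
It is open in $H'$ when $m$ and $n$ are finite. The groups $V(0,n)$ decrease to $V(0,\infty)$. So there is $N\ge1$ such that for $n\ge N$ they lie in the open set $V(1,0)V(0,\infty)$, and then $V(0,n)=V(1,n)V(0,\infty)$. Taking $n=N+m$ and conjugating by $h^{-m}$ gives
\[
V(m,N)=V(m+1,N)V(m,\infty)\qquad(m\ge0).
\]
By induction $V:=V(0,N)$ equals $V(m,N)V(0,\infty)$ for every $m$. By compactness $V=V(\infty,N)V(0,\infty)$.

If $g\in H'$ is triangular, its diagonal part is a limit of conjugates of $g$ by powers of $h$, and so lies in $H'$. Thus every element of $V$ has a factorization $u^-(t)\diag(\tau,\tau^{-1})u^+(s)$, necessarily unique, and all three factors lie in $H'$.

Both $L^+$ and $L^-$ are nonzero. Otherwise $V$ would fix a point of $\mathbb P^1(k)$. But $V$ contains nontrivial elements of both $yu^+(I^+)y^{-1}$ and $yu^-(I^-)y^{-1}$, and these have no common fixed point.

\emph{Step 2: the field.} Let $F=\{r\in k:rL^+\subset L^+,\ rL^-\subset L^-\}$. This is a closed subring containing $\lambda^{\pm2}$. It therefore contains $\mathbb F_p((\lambda^{-2}))$, over which $k$ is finite, and so it is a field. We claim that $st\in F$ for all $s\in L^+$ and $t\in L^-$.

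For small $\varepsilon\in F^\times$ the group $V$ contains
\[
u^+(\varepsilon s)u^-(\varepsilon t)=u^-(\varepsilon t/\tau)\diag(\tau,\tau^{-1})u^+(\varepsilon s/\tau),\qquad\tau=1+\varepsilon^2st.
\]
By Step 1, $L^+$ contains $\varepsilon^{-3}(\varepsilon s-\varepsilon s/\tau)=s^2t/\tau$. Letting $\varepsilon\to0$ gives $s^2t\in L^+$, and likewise $st^2\in L^-$. The diagonal factor also lies in $H'$, so $\tau^2\in F$. This means that $2st+\varepsilon^2(st)^2\in F$, and varying $\varepsilon$ shows that $2st$ and $(st)^2$ lie in $F$. For odd $p$ the claim follows.

For $p=2$ we have shown that $L^+L^-\subset F^{1/2}$. As $F$ is a Laurent series field over a finite field, $[F^{1/2}:F]=2$. If some $st$ were not in $F$, then
\[
L^+\subset F^{1/2}t^{-1}=F^{1/2}s=Fs+Fs^2t\subset L^+.
\]
So $L^+=F^{1/2}s$, and likewise $L^-=F^{1/2}t$. Multiplication by $st$ then preserves both groups, that is, $st\in F$. This proves the claim.

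It follows that $L^+=sF$ and $L^-=s^{-1}F$ for any nonzero $s\in L^+$. After multiplying $y$ by a diagonal matrix, and conjugating $V$ accordingly, we have $L^\pm=F$. Then $\SL(2,F)\subset H'$. By Step 1 the group $V$ normalizes $\SL(2,F)$, and hence also its $F$-span $\Mat(2,F)$.

\emph{Step 3: returning to $H$.} Let $g\in H'$ and $Y=ge_{12}g^{-1}$. For all small $s\in F$ we have $1+sY\in V$, so $(1+sY)Z(1-sY)\in\Mat(2,F)$ for every $Z\in\Mat(2,F)$. The coefficient of $s^2$ shows that $YZY=\tr(YZ)Y$ lies in $\Mat(2,F)$. Choosing $Z$ with $\tr(YZ)\ne0$, we see that the image line $g[1:0]$ of $Y$ lies in $\mathbb P^1(F)$. So the compact set $\mathbb P^1(F)$ is an $H'$-orbit.

As $r\to\infty$ in $I^+$, the element $yu^+(r)y^{-1}\in H'$ moves any given point of $\mathbb P^1(k)$ towards $y[1:0]$. Hence $y[1:0]\in\mathbb P^1(F)$, and similarly $y[0:1]\in\mathbb P^1(F)$. Since $\SL(2,F)$ is doubly transitive on $\mathbb P^1(F)$, there is $\sigma\in\SL(2,F)$ with $\sigma y$ diagonal. This diagonal matrix conjugates $H$ to $H'$, which proves the proposition.
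\end{proof}

\subsection{Leafwise measures and the Pinsker $\sigma$-algebra}\label{sec:leaf}
We recall four standard facts. Let $V$ range over the finitely many subgroups that are generated by root subgroups and lie in some $W^+(a)$. The leafwise measures $\mu_x^V$ are Radon measures on $V$, which we normalize to give mass one to $V\cap\SL(d,\oo)$. They depend measurably on $x$ in a conull set $X'$. We write $\mu_x^{ij}$ for $\mu_x^{U_{ij}}$ and regard it as a measure on $k$.

\begin{enumerate}
\item[(L1)] For $x\in X'$ the map $g\mapsto gx$ is injective on $V$, and $1\in\supp\mu_x^V$. If $g\in V$ and $x,gx\in X'$, then $\mu_x^V$ is proportional to the right translate $\mu_{gx}^V\,g$. For a compact open subgroup $Q<V$ and a.e.\ $x$, the conditional measure $\mu_{x,Q}$ of $\mu$ on the orbit $Qx$ is the image of the normalized restriction of $\mu_x^V$ to $Q$. For $a\in A$ and a.e.\ $x$ we have $\mu_{ax}^V\propto a\mu_x^Va^{-1}$.

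\item[(L2)] For $x\in X'$ and any ordering of the root subgroups $U_{ij}\subset V$, the measure $\mu_x^V$ is the image of $\prod\mu_x^{ij}$ under multiplication.

\item[(L3)] There are constants $s_{ij}\ge0$ such that, for $x\in X'$ and $a\in A$,
\[
\lim_{|m|\to\infty}\frac{\log_q\mu_x^{ij}(\B_m)}m=s_{ij},\qquad
\h_\mu(a)=\sum_{i\ne j}s_{ij}\log^+|a_i/a_j|.
\]
If $s_{ij}=0$ then $\mu_x^{ij}=\delta_0$. Otherwise $\mu_x^{ij}$ has no atoms.

\item[(L4)] If a Borel map is constant along $W^+(a)$-orbits on some conull set, then it is constant along $W^-(a)$-orbits on some conull set. Both conditions say that it is measurable for the Pinsker $\sigma$-algebra of $a$.
\end{enumerate}

For (L1)--(L3) see \cite[\S\S6--9]{EL-Pisa} and \cite[\S\S8--9]{EK2}. For (L4) see \cite[Theorem B]{LY}, with the partitions of \cite[\S9]{MT} and \cite[\S7]{EL-Pisa} in the homogeneous case. The proofs involve neither the characteristic nor the arithmetic of $\Gamma$. Summaries that cover positive characteristic are in \cite[\S2]{EL-sym} and \cite[\S\S3--4]{ELM}.

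We shrink $X'$ without comment whenever an almost sure statement has been proved. We keep it invariant under the countably many $a\in A$ whose entries are powers of $\theta$, and we arrange that for these $a$ the last assertion of (L1) holds on all of $X'$. Put
\[
\Sp_x^{ij}=\supp\mu_x^{ij},\qquad\II_x^{ij}=\{r\in k:\text{translation by $r$ preserves }\mu_x^{ij}\}.
\]
Then $\II_x^{ij}\subset\Sp_x^{ij}$ is a closed subgroup of $k$. It depends measurably on $x$ for the Chabauty topology, and $\II_{ax}^{ij}=(a_i/a_j)\II_x^{ij}$. Since $pr=0$, a translation that preserves $\mu_x^{ij}$ up to a scalar preserves it exactly.

\begin{lem}\label{lem:leaf}
Let $x\in X'$.
\begin{enumerate}
\item If $i,j,l$ are distinct, then $\Sp_x^{ij}\Sp_x^{jl}\subset\II_x^{il}$.
\item If $1+w\in W$ and $(1+w)x\in X'$, then $w_{ij}\in\Sp_x^{ij}$ for all $i\neq j$.
\item If $u(r)x\in X'$ and $\mu^{12}_{u(r)x}=\mu_x^{12}$, then $r\in\II_x^{12}$.
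\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r,s,t$ be the matrix entries at $(i,j),(j,l),(i,l)$. Apply (L2) to the orderings $U_{jl}U_{ij}U_{il}$ and $U_{ij}U_{jl}U_{il}$. We find that $\mu_x^{ij}\times\mu_x^{jl}\times\mu_x^{il}$ is preserved by $(r,s,t)\mapsto(r,s,t+rs)$. So $rs\in\II_x^{il}$ for a.e.\ $(r,s)$, and $\II_x^{il}$ is closed.

(2) By (L1), $1+w\in\supp\mu_x^W$. Now use (L2) and the identity
\[
1+w=\prod_{j>2}u_{j2}(w_{j2})\prod_{j\ge2}u_{1j}(w_{1j}).
\]

(3) This is immediate from (L1).
\end{proof}

\subsection{Shearing}
For any $g\in\Mat(d,k)$ we have
\[
u(r)gu(-r)=g+rg_{21}(e_{11}-e_{22})+P_g(r),
\]
where
\[
P_g(r)=\bigl((g_{22}-g_{11})r-g_{21}r^2\bigr)e_{12}+r\sum_{j>2}(g_{2j}e_{1j}-g_{j1}e_{j2}).
\]
Note that $1+P_g(r)\in W$. Define $R(g)$ by
\[
R(g)^{-1}=\max_{j>2}\,\max\bigl(|g_{22}-g_{11}|,\ |g_{21}|^{1/2},\ |g_{2j}|,\ |g_{j1}|\bigr).
\]
Then $R(g)$ is finite exactly when $g$ does not commute with $e_{12}$.

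\begin{lem}\label{lem:shear}
Suppose $R=R(g)<\infty$, and let $0<\rho\le1$. For $|r|\le R$ we have
\[
\|u(r)gu(-r)-g-P_g(r)\|\le1/R\qquad\text{and}\qquad\|P_g(r)\|\le1.
\]
Moreover, $\|P_g(r)\|\ge\rho^2$ for all such $r$ outside two balls of radius $\rho R$.
\end{lem}

\begin{proof}
The upper bounds are clear. Some entry $\alpha r+\beta r^2$ of $P_g$ satisfies $\max(|\alpha|R,|\beta|R^2)=1$. If $|\beta|R^2=1$, this entry has absolute value $|r|\,|r+\alpha/\beta|/R^2$. Otherwise it has absolute value $|r|/R$ for $|r|\le R$.
\end{proof}

\section{The high entropy part}

\subsection{The blocks}\label{sec:classes}
Write $i\sim j$ if $i=j$ or $s_{ij}>0$.

\begin{lem}[Cf.\ {\cite[\S3]{EKL}}, {\cite[\S4]{ELM}}]\label{lem:classes}
The relation $\sim$ is an equivalence relation. If $i\ne j$ lie in a class with at least three elements, then $\II_x^{ij}\ne0$ a.e.
\end{lem}

\begin{proof}
Transitivity follows from Lemma~\ref{lem:leaf}(1). Fix $i$ and let $J=\{j:i\sim j\}$. Let $a\in A$ have entries $\theta^{d-|J|}$ on $J$ and $\theta^{-|J|}$ elsewhere. By transitivity and (L3), $\h_\mu(a)=0$. Hence $\h_\mu(a^{-1})=0$, which gives $s_{li}=0$ for all $l\notin J$. This proves symmetry. The last assertion follows from Lemma~\ref{lem:leaf}(1).
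\end{proof}

We call the classes \emph{blocks}. Since $\mu$ has positive entropy, some block has at least two elements.

\subsection{Blocks of size one}

\begin{prop}\label{prop:single}
Every block has at least two elements.
\end{prop}

Suppose this fails. After renumbering, $\{d\}$ is a block and $1\sim2$. By (L3), the element
\[
a=\diag(\theta^{-1},\dots,\theta^{-1},\theta^{d-1})
\]
has zero entropy. For a congruence subgroup $Q=\{g\in G:\|g-1\|\le q^{-l}\}$ with $l\ge1$, put
\[
Q_n=Q\cap a^{-n}Qa^n=\{g\in Q:|g_{dj}|\le q^{-l-dn}\text{ for }j<d\}.
\]
This is the stabilizer in $Q$ of the line through the row vector $f=(0,\dots,0,1)$, taken modulo $\theta^{-l-dn}$. Hence $[Q_n:Q_{n+1}]\le C:=q^{d(d-1)}$ for all $l$ and $n$. We need a familiar consequence of zero entropy; cf.\ \cite[Appendix B]{ELMV}.

\begin{lem}\label{lem:cover}
For every $\delta>0$ one can choose $Q$ so that, for all large $n$, some union of at most $q^{\delta n}$ orbits of $Q_n$ has measure at least $9/10$.
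\end{lem}

\begin{proof}
Let $\eta>0$ be small, and let $\Omega$ be a compact $\SL(d,\oo)$-invariant set with $\mu(\Omega)>1-\eta$. Choose $Q$ so that $g\mapsto gx$ is injective on $Q\cup aQa^{-1}$ for all $x\in\Omega$. Let $\zeta$ be the finite partition of $X$ into $X\setminus\Omega$ and the $Q$-orbits in $\Omega$. Put $\zeta_n=\bigvee_{j=0}^na^{-j}\zeta$.

Let $P\subset\Omega$ be an atom of $\zeta_n$, and count the $Q_j$-orbits that meet $P$. For $j=0$ there is one. Passing from $j-1$ to $j$ multiplies the count by at most $C$. If $a^jP\subset\Omega$, the count does not change. Indeed, let $x,gx\in P$ with $g\in Q_{j-1}$. Then $a^jga^{-j}\in aQa^{-1}$ maps $a^jx$ into $Qa^jx$, so it lies in $Q$, and $g\in Q_j$.

By Markov's inequality, outside a set of measure $1/100$ there are at most $100\eta n$ times $1\le j\le n$ with $a^jx\notin\Omega$. Since $H_\mu(\zeta_n)=o(n)$, the atoms of measure at least $q^{-\eta n}$ have total measure $1-o(1)$. So a set of measure at least $99/100-\eta-o(1)$ is covered by $q^{\eta n}C^{100\eta n}$ orbits of $Q_n$.
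\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Let $s=\min(s_{12},s_{21})>0$. Apply Lemma~\ref{lem:cover} with $\delta=s/12$ and $n=3m$, where $m$ is large. We obtain $M\le q^{sm/4}$ orbits of $Q_n$ with total measure at least $9/10$.

Let $D$ be one of these orbits, and let $U$ be $u_{12}(\B_m)$ or $u_{21}(\B_m)$. The set $Y=\{x:\mu_{x,U}(D)\le1/(10M)\}$ is $U$-invariant modulo null sets. Therefore
\[
\mu(D\cap Y)=\int_Y\mu_{x,U}(D)\dd\mu(x)\le\frac1{10M}.
\]
Summing over $D$ and $U$, we see that $\mu_{x,U}(Q_nx)>1/(10M)$ for both choices of $U$ on a set of measure at least $7/10$. By (L3), both $\mu_x^{12}(\B_m)$ and $\mu_x^{21}(\B_m)$ exceed $q^{sm/2}>10M$ outside a set of measure $1/10$. Fix a compact set of measure at least $9/10$, independently of $m$. We can choose $x$ with all the above properties such that $x$ and $a^nx$ lie in this compact set.

The set of $r\in\B_m$ with $u_{12}(r)x\in Q_nx$ now has $\mu_x^{12}$-measure greater than $1=\mu_x^{12}(\B_0)$. The same holds for $u_{21}$. So the stabilizer of $x$ contains elements
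\[
\gamma_1=g_1u_{12}(r_1),\qquad\gamma_2=g_2u_{21}(r_2),\qquad g_i\in Q_n,\quad1<|r_i|\le q^m.
\]
Modulo $\theta^{-1}$ we have $\gamma_1/r_1\equiv e_{12}$ and $\gamma_2/r_2\equiv e_{21}$. Hence
\[
y=\gamma_1\gamma_2-\gamma_2\gamma_1\ne0.
\]
Clearly $\|y\|\le q^{2m}$. Since $g_i\in Q_n$, there are $c_i\in\oo$ with $\|f\gamma_i-c_if\|\le q^{m-dn}$. So the last row of $y$ satisfies $\|fy\|\le q^{2m-dn}$. Together these bounds give
\[
\|a^ny\|\le q^{2m-n}=q^{-m}.
\]

Write $x=h\Gamma$ and $a^nx=h'\Gamma$, with $h,h'$ in a compact subset of $G$ that does not depend on $m$. Then
\[
h'^{-1}a^nyh=(h'^{-1}a^nh)(h^{-1}yh)
\]
is a nonzero element of $\RR$ of norm $O(q^{-m})$. For large $m$ this contradicts the discreteness of $\RR$.
\end{proof}

In particular, for $d=3$ there is only one block, and no low entropy argument is needed.

\section{The low entropy part}\label{sec:low}

It remains to produce invariance in the blocks of size two. We first exclude exceptional returns.

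\begin{lem}[Cf.\ {\cite[\S5]{EKL}}, {\cite[\S6]{ELM}}]\label{lem:return}
Let $c\in A$ satisfy $c_1=c_2$ and $|c_1|\ne1$, and suppose that $|c_2|,\dots,|c_d|$ are distinct. If $cx=gx$ with $x\in X$, $g\in G$ and $\|g-1\|<1$, then $g$ does not commute with $e_{12}$.
\end{lem}

\begin{proof}
Otherwise $\gamma=g^{-1}c$ commutes with $e_{12}$. Its characteristic polynomial is then $\chi=(T-\lambda)^2\chi_0$, where $\lambda=\gamma_{11}=\gamma_{22}$ and $\chi_0$ is the characteristic polynomial of $(\gamma_{ij})_{i,j>2}$. The principal minor of $\gamma$ on any index set $S$ has absolute value $\prod_{j\in S}|c_j|$. So $|\lambda|=|c_1|$, and the Newton polygon shows that the roots of $\chi_0$ have absolute values $|c_3|,\dots,|c_d|$. Thus $\gcd(\chi,\chi')$ is $T-\lambda$ or $(T-\lambda)^2$.

Since $\gamma$ fixes $x$, we have $\chi\in\OO[T]$, and hence $\lambda^2\in K$. Since $\chi(0)=\pm1$, both $\lambda^2$ and $\lambda^{-2}$ are integral over $\OO$. So $\lambda^2\in\OO^\times$, and the product formula gives $|\lambda|=1$, a contradiction.
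\end{proof}

\begin{prop}[Cf.\ {\cite[\S4]{EKL}}]\label{prop:low}
If $\{1,2\}$ is a block, then $\II_x^{12}\ne0$ a.e.
\end{prop}

\begin{proof}
Suppose not. By ergodicity we may assume that $\II_x^{12}=0$ on $X'$. Write $\mu_x=\mu_x^{12}$, and put
\[
a=\diag(\theta^{-1},\theta,1,\dots,1),\qquad b=\diag(\theta^{-1},1,\theta,1,\dots,1).
\]
These act on $U_{12}$ by $\theta^{-2}$ and $\theta^{-1}$ respectively.

\emph{Step 1: good sets.} Let $\varepsilon=1/100$. By Lusin's theorem there is a compact set $\Omega\subset X'$ with $\mu(\Omega)>1-\varepsilon$ on which $x\mapsto\mu_x$ is continuous. Let $\Omega_1$ consist of the $x\in X'$ such that
\[
\mu_x\{r\in\B_m:u(r)x\notin\Omega\}\le\tfrac14\mu_x(\B_m)\quad\text{for all }m\in\mathbb Z.
\]
The compact groups $u(\B_m)$ are nested, so (L1) and Doob's maximal inequality give $\mu(\Omega_1)\ge1-4\varepsilon$.

Let $\Omega_2$ consist of the $x\in X'$ such that every ball of radius $\rho$ in $\B_0$ has $\mu_x$-measure at most $1/8$. As $\mu_x$ has no atoms, we can fix $\rho\in(0,1)$ with $\mu(\Omega_2)>1-\varepsilon$.

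Let $\Omega_3$ consist of the $x\in X'$ such that, for all $M\ge1$,
\[
\#\{0\le n<M:a^nx\notin\Omega_1\}\le\tfrac M{10},\qquad
\#\{0\le m<M:b^mx\notin\Omega_2\}\le\tfrac M{10}.
\]
The maximal ergodic theorem gives $\mu(\Omega_3)\ge1-50\varepsilon>0$.

Take $c$ as in Lemma~\ref{lem:return}, with entries that are powers of $\theta$. Poincar\'e recurrence gives $x\in\Omega_3$ and a sequence of points $y=c^ix\in\Omega_3$, $i\ge1$, with $y=gx$ and $g\to1$. All limits below are taken along this sequence. We have $\mu_y=\mu_x$ because $c$ centralizes $U_{12}$. By Lemma~\ref{lem:return} applied to $c^i$, the number $N=\lfloor\log_qR(g)\rfloor$ is finite. Also $N\to\infty$.

\emph{Step 2: choosing the scale.} Let $M=\lfloor N/2\rfloor+1$. For $0\le n<M$ put
\[
g_n=a^nga^{-n},\qquad\ell(n)=\lfloor\log_qR(g_n)\rfloor,\qquad m(n)=\ell(n)+2n.
\]
Conjugation by $a$ multiplies $|g_{21}|^{1/2}$, $|g_{2j}|$ and $|g_{j1}|$ by $q$ for $j>2$. It fixes the diagonal and enlarges no other entry. Hence $\|g_n-1\|\le\max(\|g-1\|,q^{-N/2})\to0$, and $\ell(n+1)$ is $\ell(n)$ or $\ell(n)-1$. So $m(n)$ is strictly increasing, with values in $[N,2N]\subset[0,4M)$.

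By the definition of $\Omega_3$, all but at most $6M/10$ of these $n$ satisfy
\[
a^nx\in\Omega_1,\qquad a^ny\in\Omega_1,\qquad b^{m(n)}x\in\Omega_2.
\]
Fix such an $n$, and write $\ell=\ell(n)$. Let $\sigma$ be the normalized restriction of $\mu_{a^nx}=\mu_{a^ny}$ to $\B_\ell$. By equivariance, the third condition says that every ball of radius $\rho q^\ell$ has $\sigma$-measure at most $1/8$.

\emph{Step 3: shearing.} For a set of $r$ of $\sigma$-measure at least $1/2$, both $z=u(r)a^nx$ and $z'=u(r)a^ny$ lie in $\Omega$. By Lemma~\ref{lem:shear}, with $\rho/q$ in place of $\rho$, we have $(\rho/q)^2\le\|P_{g_n}(r)\|\le1$ outside a set of $\sigma$-measure $1/4$. Choose $r$ with both properties. Then $\mu_z=\mu_{z'}$ by (L1), and
\[
z'=\bigl(1+P_{g_n}(r)+o(1)\bigr)z.
\]

Passing to the limit along a subsequence, we obtain points $z$ and $(1+w)z$ of $\Omega$ with the same leafwise measure on $U_{12}$, where $1+w\in W$ and $w\ne0$. Since $\{1,2\}$ is a block, Lemma~\ref{lem:leaf}(2) gives $w=w_{12}e_{12}$. Then $0\ne w_{12}\in\II_z^{12}$ by Lemma~\ref{lem:leaf}(3), a contradiction.
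\end{proof}

\begin{cor}\label{cor:inv}
If $i\sim j$ and $i\ne j$, then $\II_x^{ij}$ is unbounded and nondiscrete a.e.
\end{cor}

\begin{proof}
The group is nonzero by Lemma~\ref{lem:classes} and Proposition~\ref{prop:low}. Consider the supremum and the infimum of $|r|$ over $0\ne r\in\II_x^{ij}$. Both are multiplied by $|a_i/a_j|$ when $x$ is replaced by $ax$. By Poincar\'e recurrence they can only take the values $0$ and $\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Conditioning on the invariance groups}
Let $\Phi(x)=(\II_x^{ij})_{i\ne j}$, and let $\mu=\int\nu_\phi\dd\Phi_*\mu(\phi)$ be the disintegration of $\mu$ over $\Phi$.

\begin{lem}\label{lem:stab}
For a.e.\ $\phi=(\phi^{ij})$ and all $i\ne j$, the element $u_{ij}(r)$ preserves $\nu_\phi$ if and only if $r\in\phi^{ij}$.
\end{lem}

\begin{proof}
Given $i\ne j$, take $a\in A$ whose entries have distinct absolute values, with $|a_i|$ the largest and $|a_j|$ the smallest. Then $U_{ij}$ is central in $V=W^+(a)$. By (L2), $\II_x^{ij}$ is the stabilizer of $\mu_x^V$ in $U_{ij}$. This stabilizer does not change when $\mu_x^V$ is translated, so by (L1) it is constant along $V$-orbits in $X'$. By (L4) it is also constant along $W^-(a)$-orbits. Every root subgroup lies in $V$ or in $W^-(a)$. Therefore, on a conull set, $\Phi$ is constant along the orbits of every root subgroup.

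Now let $Q=u_{ij}(\B_m)$. Modulo null sets, $\Phi$ is measurable with respect to the $Q$-invariant sets. So for a.e.\ $\phi$, the conditional measures of $\nu_\phi$ on $Q$-orbits are the measures $\mu_{x,Q}$. An element of $Q$ preserves $\nu_\phi$ if and only if it preserves almost all of these. By (L1), this means that it preserves $\mu_x^{ij}|_{\B_m}$ for $\nu_\phi$-a.e.\ $x$. Let $m\to\infty$.
\end{proof}

Suppose an infinite closed subfield $k_J$ is given for each block $J$. Put
\[
E=\prod_J\SL(J,k_J),\qquad A_0=\{a\in A:a_i/a_j\in k_J\text{ for all $J$ and all }i,j\in J\}.
\]
The closed group $\Sigma$ of \eqref{eq:sigma} equals $A_0E$, and $A\cap\Sigma=A_0$. The group $A_0$ contains $A\cap E$ and the block scalar matrices in $A$. The valuation vectors of these elements span a group of rank $d-1$, so $A/A_0$ is compact.

\begin{prop}\label{prop:fields}
After conjugating $\Gamma$ and $\mu$ by a diagonal matrix in $\GL(d,k)$, there are subfields $k_J$ and a $\Sigma$-invariant probability measure $\nu$ with the following properties.
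\begin{enumerate}
\item $\mu=\int_{A/A_0}a_*\nu\dd a$.
\item $\nu$ is carried by the set $X''$ of those $x\in X'$ for which $\II_x^{ij}=k_J$ whenever $i\ne j$ lie in a block $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i\ne j$ lie in a block $J$. Consider the stabilizer of $\nu_{\Phi(x)}$ in $\langle U_{ij},U_{ji}\rangle\cong\SL(2,k)$. By Lemma~\ref{lem:stab} and Corollary~\ref{cor:inv}, Proposition~\ref{prop:sl2} applies to it for a.e.\ $x$. Thus
\[
\II_x^{ij}=c_{ij}F_{ij},\qquad\II_x^{ji}=c_{ij}^{-1}F_{ij}.
\]
The field $F_{ij}=F_{ji}=\II_x^{ij}\II_x^{ji}$ is an $A$-invariant function of $x$, and so it is constant.

For distinct $i,j,l\in J$, Lemma~\ref{lem:leaf}(1) gives $c_{ij}c_{jl}\in c_{il}F_{il}$ and $F_{ij}\subset F_{il}$. Hence all the fields attached to $J$ equal one field $k_J$, and $\II_x^{ij}=(c_i/c_j)k_J$ for some diagonal matrix $c=c(x)$. In other words, $\Phi$ takes values in a quotient of the diagonal group of $\GL(d,k)$, on which the compact group $A/A_0$ acts freely by translations. By ergodicity, $\Phi_*\mu$ is the Haar measure on one orbit.

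For each $a\in A$ we have $a_*\nu_\phi=\nu_{a\phi}$ for a.e.\ $\phi$. By Fubini's theorem we can fix $\phi$ for which this holds for a.e.\ $a$. We also require that $\phi$ satisfies Lemma~\ref{lem:stab} and that $\nu=\nu_\phi$ is carried by $X'\cap\Phi^{-1}(\phi)$. For $a_0\in A_0$ and a.e.\ $a$ we have $(aa_0)_*\nu=\nu_{a\phi}=a_*\nu$. So $\nu$ is $A_0$-invariant, and (1) holds. A diagonal conjugation achieves $\phi^{ij}=k_J$, which is (2). By Lemma~\ref{lem:stab}, $\nu$ is then $E$-invariant.
\end{proof}

\subsection{Concentration on one orbit}
Let $\cA=\bigoplus_J\Mat(J,k_J)\subset\Mat(d,k)$. For each $J$ choose a $k_J$-linear complement $k_J'$ to $k_J$ in $k$, and put
\[
\cV=\{\xi\in\Mat(d,k):\xi_{ij}\in k_J'\text{ for all $J$ and all }i,j\in J\}.
\]
Then $\Mat(d,k)=\cA\oplus\cV$ as topological groups, and $\cA\cV\cA\subset\cV$.

\begin{prop}\label{prop:orbit}
Some $\Sigma$-orbit has positive $\nu$-measure.
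\end{prop}

\begin{proof}
\emph{Step 1: good sets.} Let $\Omega\subset X''$ be a compact set on which all the maps $x\mapsto\mu_x^{ij}$ are continuous. Let $\Omega_1$ consist of the $x\in\Omega$ with the following property. For all $i\ne j$ in a block $J$ and every ball $D\subset k_J$ about $0$, the set of $r\in D$ with $u_{ij}(r)x\notin\Omega$ has at most a quarter of the Haar measure of $D$. Since $\nu$ is $E$-invariant, Lusin's theorem and Doob's inequality allow us to arrange that $\nu(\Omega_1)>1/2$.

Give $E_0=E\cap\SL(d,\oo)$ its Haar probability measure. Let $\Omega_2$ consist of the $x$ for which $\{e\in E_0:ex\in\Omega_1\}$ has measure greater than $1/2$. By Fubini's theorem $\nu(\Omega_2)>0$.

Suppose that all $\Sigma$-orbits are null, and take $x_0\in\Omega_2$ in the support of $\nu|_{\Omega_2}$. Then there is a sequence $g\to1$ in $G\setminus\Sigma$ with $gx_0\in\Omega_2$. All limits below are taken along this sequence.

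\emph{Step 2: making the displacement transversal.} Let $g'\to1$ be the $\cA$-component of $g$. It is eventually invertible in $\cA$, so $g=(1+\xi_0)g'$ with $\xi_0\in\cV$ and $\xi_0\to0$. Factoring out the determinant of each block, write $g'=\Delta e_0$, where $e_0\in E_0$ and $\Delta\in\cA$ is diagonal with $\Delta\to1$.

The map $e\mapsto e'=\Delta^{-1}e\Delta e_0$ preserves the Haar measure of $E_0$. So we can choose $e\in E_0$ such that $x=e'x_0$ and $y=egx_0$ both lie in $\Omega_1$. Then
\[
y=(1+\xi)\Delta x,\qquad\xi=e\xi_0e^{-1}\in\cV,\qquad\xi\to0,
\]
and $(1+\xi)\Delta=ege'^{-1}$ lies in $G\setminus\Sigma$. By \eqref{eq:sigma}, $\xi$ is therefore not a block scalar matrix.

By Proposition~\ref{prop:single}, the $e_{ij}$ with $i\sim j$ and $i\ne j$ generate the $k$-algebra $\bigoplus_J\Mat(J,k)$. Its centralizer consists of the block scalar matrices, so $\xi$ fails to commute with one of these $e_{ij}$. After passing to a subsequence and renumbering, we may assume that it is $e_{12}$. Let $J$ be the block containing $1$ and $2$.

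\emph{Step 3: shearing.} The number $R=R(\xi)$ is finite and tends to infinity. Let $D=\{r\in k_J:|r|\le R\}$. For $r\in D$ put $r'=r\Delta_2/\Delta_1$, $z=u(r')x$ and $z'=u(r)y$. Then
\[
z'=\bigl(1+u(r)\xi u(-r)\bigr)\Delta z,\qquad u(r)\xi u(-r)\in\cV.
\]
The map $r\mapsto r'$ preserves $D$ and its Haar measure. So $z,z'\in\Omega$ for at least half of all $r\in D$.

Let $\varpi$ be a uniformizer of $k_J$, and put $\rho=|\varpi|^3$. A ball of radius $\rho R$ meets $D$ in at most one coset of $\varpi^3D$, which is at most an eighth of $D$. By Lemma~\ref{lem:shear} we can therefore choose $r$ such that $z,z'\in\Omega$ and $\rho^2\le\|P_\xi(r)\|\le1$. Since $r,r'\in k_J$ and all four points lie in $X''$, (L1) gives $\mu_z^{12}=\mu_x^{12}$ and $\mu_{z'}^{12}=\mu_y^{12}$.

Pass to the limit along a subsequence. The points $x,y\in\Omega$ have the same limit, and $u(r)\xi u(-r)-P_\xi(r)\to0$. We obtain points $z$ and $(1+w)z$ of $\Omega$ with the same leafwise measure on $U_{12}$, where
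\[
1+w\in W,\qquad0\ne w\in\cV.
\]

By Lemma~\ref{lem:leaf}(2), $w_{1j}\in\Sp_z^{1j}$ and $w_{j2}\in\Sp_z^{j2}$ for $j>2$. If $j\notin J$, these supports are $\{0\}$. If $j\in J$, both supports contain $1$, so by Lemma~\ref{lem:leaf}(1) both lie in $\II_z^{12}=k_J$. As $w\in\cV$, in either case $w_{1j}=w_{j2}=0$. Lemma~\ref{lem:leaf}(3) now gives $w_{12}\in k_J\cap k_J'=0$. Thus $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conclusion is unaffected by the diagonal conjugation in Proposition~\ref{prop:fields}. Let $\nu'$ be the normalized restriction of $\nu$ to a $\Sigma$-orbit of positive measure. It is $\Sigma$-invariant. An orbit of a closed subgroup that carries a finite invariant measure is closed \cite[Theorem 1.13]{Rag}, so $\nu'$ is homogeneous. The probability measure $\int_{A/A_0}a_*\nu'\dd a$ is $A$-invariant, and by Proposition~\ref{prop:fields}(1) it is absolutely continuous with respect to $\mu$. By ergodicity it equals $\mu$. Since $A_0=A\cap\Sigma$ is cocompact in $A$, this is \eqref{eq:ah}.
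\end{proof}

\end{document}
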